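\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bd}{\partial}
\newcommand{\sm}{\wedge}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{Resolving a Witt space to bounded depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The depth of a pseudomanifold is the length of its longest chain of strata. We
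show that every closed oriented PL Witt space, in any dimension, can be altered
near its singular set to a Witt space of depth at most $40$ without changing its
bordism class. Every Witt bordism class over any space has a representative of
depth at most $10$. In particular, singularities of bounded depth give all of
connective $KO$-homology at odd primes and all symmetric signatures of Witt
spaces. No such bound exists for Whitney stratifications.
\end{abstract}

\tableofcontents

\section{Introduction}

Siegel's Witt spaces \cite{Si} are the natural singular carriers of the
signature. They have $L$-classes and symmetric signatures \cite{FM}, and away
from $2$ their bordism theory is connective $KO$-homology. The basic measure of
how singular such a space is, is its \emph{depth}: the length of the longest
chain of strata in its intrinsic stratification. Manifolds have depth $0$, and
cone points on manifolds give depth $1$. Both the duality theorem of \cite{FM}
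and the analysis of the signature operator in \cite{ALMP} proceed by induction
over the strata.

Rationally the singularities are unnecessary, since manifolds generate Witt
bordism tensored with $\Q$. This is why all constructions of the symmetric
signature agree rationally \cite[Section 1]{FM}. Integrally they cannot be
removed, and one may ask how far they can be simplified. We show that they can
always be reduced to a depth which is independent of the space and of its
dimension.

\begin{theorem}\label{T:res}
Let $X$ be a closed oriented PL Witt space and $T$ a regular neighborhood of its
singular set. There is a closed oriented PL Witt space $X'$ of depth at most $40$
and a PL map $f:X'\to X$ such that
\begin{enumerate}
\item $f$ is an orientation-preserving PL homeomorphism over $X-T$, and
\item $(X',f)$ and $(X,\mathrm{id})$ are Witt bordant over $X$.
\end{enumerate}
\end{theorem}

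If the regular part need not be preserved, the bound improves.

\begin{theorem}\label{T:rep}
For every space $Y$ and every $n$, each element of $\Omega^{\mathrm{Witt}}_n(Y)$
is represented by a PL Witt space of depth at most $10$.
\end{theorem}

The symmetric signature is a bordism invariant \cite[Section 5.5]{FM}, so we
obtain the following.

\begin{corollary}
Every class in $ko_n(Y)[\frac12]$ is, after multiplication by a power of $2$, the
class of a Witt space of depth at most $10$. Every element of $L^n(\Q[\pi])$ which
is the symmetric signature of a Witt space over $B\pi$ is the symmetric signature
of one of depth at most $10$. Two bordism invariants of Witt spaces over $Y$ which
agree in depth at most $10$ are equal.
\end{corollary}

The method also applies without the Witt condition.

\begin{theorem}\label{T:all}
Let $X$ be a closed oriented PL pseudomanifold and $T$ a regular neighborhood of
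its singular set. There is a closed oriented PL pseudomanifold $X'$ of depth at
most $30$ and a PL map $f:X'\to X$ which is an orientation-preserving PL
homeomorphism over $X-T$ and satisfies $f_*[X']=[X]$.
\end{theorem}

These statements are special to the PL category.

\begin{theorem}\label{T:smooth}
For each $k$ there is a closed oriented PL Witt space $X$ with the following
property: no compact oriented Whitney stratified pseudomanifold $X'$ of depth at
most $k$ admits a map $f:X'\to X$ with $f_*[X']=[X]$.
\end{theorem}

The problem of simplifying the singularities of a cycle goes back to Thom
\cite{Th}. Sullivan \cite{Su} and Baas \cite{Ba} represented homology classes by
smooth manifolds with iterated join singularities. The number of iterations is
governed by the homological dimension of bordism modules, which is unbounded
\cite{CS,JW}. Grant and Sz\H{u}cs \cite{GS} showed that no finite list of
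singularity types realizes all mod $2$ classes of a given codimension greater
than one. Theorem \ref{T:smooth} belongs to this circle of ideas, and we include
it for contrast.

The closest precursor of the positive results is Rudyak's paper \cite{Ru} on
realizing ordinary homology classes by PL manifolds with singularities. The idea
that most of Sullivan's singularities become unnecessary in the PL category is
his. The homotopy-theoretic reason is a theorem of Tsuchiya \cite{Ts}, which is
also our starting point. It leads quickly to the treatment of ordinary homology
in Section \ref{S:EM}, where we claim no novelty.

The main difficulty is the passage from ordinary homology to connective
$K$-theory, where Tsuchiya's theorem does not by itself give a splitting. We show
that a two-stage approximation to the Adams summand by smooth bordism has an
obstruction which is of even degree and finite order. We then show that in PL
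bordism all such obstructions factor through mod $p$ Eilenberg--Mac\,Lane spectra
(Proposition \ref{P:parity}). The use of Margolis homology here is modeled on
Adams's analysis of $bu\sm bu$ \cite[Part III]{Ad}, and the bookkeeping uses ghost
maps in the sense of Christensen \cite{Ch}.

\medskip

The paper is organized as follows. Section \ref{S:back} collects the results we
quote. In Section \ref{S:point} we bound the depth of null-bordisms over a point.
In Section \ref{S:length} we define the length of a spectrum and show that the
Witt bordism spectrum has length at most $5$ at every prime. Section \ref{S:proofs}
deduces the four theorems. Section \ref{S:tech} contains the proof of Proposition
\ref{P:parity}.

\begin{remark}
The constants are what the proof gives, and we do not know the best ones. The
proof does not produce $X'$ explicitly, and it bounds the number of nested strata
but not the number of different links.
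\end{remark}

\section{Conventions and some background}\label{S:back}

\paragraph{Depth.}
Pseudomanifolds are PL, compact and oriented. They have no strata of codimension
one, and their boundaries are collared. Witt spaces are taken with rational
coefficients.

Every point $x$ of a polyhedron has a neighborhood $\R^i\times cL_x$ with $i$
maximal, and $L_x$ is then unique up to PL homeomorphism \cite{Ak}. We define
$\depth X=0$ if all the $L_x$ are empty, and otherwise
\[
\depth X=1+\max\{\depth L_x : L_x\neq\emptyset\}.
\]
This is the depth of the intrinsic stratification. The depth of a space with
boundary is that of its interior. It follows from the definition that
\begin{itemize}
\item taking the product with a manifold does not change the depth,
\item a bicollared subspace of $X$ has depth at most $\depth X$, and
\item $\depth(cL)\leq \depth L+1$.
\end{itemize}

\paragraph{Witt bordism.}
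Write $W_*$ for Witt bordism, and $W^k_*$ for the bordism of Witt spaces of depth
at most $k$, with the same bound on the bordisms. Thus $W^0_*$ is oriented PL
bordism. Write $F^k_*$ for the relative bordism of Witt spaces whose boundary has
depth at most $k$. The defining conditions are local and pass to bicollared
subspaces. So the usual transversality argument shows that these are homology
theories (see \cite[Section IV]{Si} and \cite{Fr2}), related by an exact sequence
\begin{equation}\label{E:les}
\cdots\to W^k_n(Y)\to W_n(Y)\to F^k_n(Y)\to W^k_{n-1}(Y)\to\cdots.
\end{equation}

We use the following results of Siegel \cite[Sections III and IV]{Si}. The surgery
is also treated in \cite{Fr1}.

\begin{enumerate}
\item[(S1)] $W_0(\mathrm{pt})=\Z$. For $n>0$ the group $W_n(\mathrm{pt})$ is zero
unless $4\mid n$, in which case the intersection form identifies it with the Witt
group of $\Q$, a direct sum of cyclic groups. Every class is represented by a
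manifold with its boundary coned off, so by a space of depth at most $1$.

\item[(S2)] $W_*(-)[\frac12]\cong ko_*(-)[\frac12]$.

\item[(S3)] Let $L$ be a closed Witt space of dimension $2j\geq4$ with connected
regular part. Suppose that $I^{\bar m}H_j(L;\Q)$ contains a nonzero class of
self-intersection zero. Then there is an allowable $j$-cycle, with regular
neighborhood $U$, such that $L'=(L-\operatorname{int}U)\cup c(\bd U)$ is a Witt
space with connected regular part and with smaller $I^{\bar m}H_j$. Moreover,
\[
(L\times I)\cup_{U\times 1}c(U\cup c(\bd U))
\]
is a Witt bordism from $L$ to $L'$.
\end{enumerate}
Since $W$ is a module over smooth oriented bordism, its localization at $2$ is a
generalized Eilenberg--Mac\,Lane spectrum \cite{TW}.

\paragraph{Spectra.}
When a prime $p$ has been fixed, all spectra and homology theories are localized
at $p$, and $H_*$ has coefficients in $\F_p$. We write $R=MSPL$ for the ring
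spectrum representing $W^0_*$. We write $A$ for the Steenrod algebra and $Q_i$ for
the Milnor primitives, of degree $2p^i-1$. The Spanier--Whitehead dual of a finite
spectrum $Y$ is $DY$. An \emph{$\F_p$-spectrum} is a wedge of suspensions of
$H\F_p$.

For $p$ odd, let $\Lambda$ be the exterior algebra on $Q_0,Q_1$. Let $V$ be the
Smith--Toda complex $V(1)$, that is, the cofiber of the Adams self-map of the mod
$p$ Moore spectrum. Its cells have dimensions $0,1,2p-1,2p$. For $p=2$, let
$\Lambda$ be the exterior algebra on $Q_0$ and let $V$ be the mod $2$ Moore
spectrum. In both cases $H_*V$ is $\Lambda$-free of rank one, and $DV$ is a shift
of $V$. We use two facts.

\begin{enumerate}
\item[(H1)] The action on the Thom class $u\in H^0R$ induces an injection
$A\otimes_\Lambda\F_p\to H^*R$. For $p$ odd this is \cite[Theorem 4-1]{Ts}. For
$p=2$ it already holds for $MSO$ \cite{Wa}.

\item[(H2)] If $Z$ is bounded below and of finite type, and $z\in H^0Z$ generates
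a free $A$-submodule, then $z:Z\to H\F_p$ has a section \cite{Ma}.
\end{enumerate}

Now let $p$ be odd. The spectrum $ko$ is a wedge of suspensions of the Adams
summand $\ell$, which is a structured ring spectrum with
$\pi_*\ell=\Z_{(p)}[v_1]$. We choose a ring map $BP\to\ell$ which is onto on
homotopy, and polynomial generators $v_2,v_3,\dots$ of $\pi_*BP$ in its kernel. In
terms of the conjugate Milnor generators,
\[
P:=H_*BP=\F_p[\zeta_1,\zeta_2,\dots],\qquad
H_*\ell=P\otimes E(\bar\tau_2,\bar\tau_3,\dots).
\]
The derivations $Q_0,Q_1$ vanish on $P$, and up to sign $Q_0\bar\tau_n=\zeta_n$
and $Q_1\bar\tau_n=\zeta_{n-1}^p$.

We call a $\Lambda$-module \emph{even} if its homology with respect to each of
$Q_0$ and $Q_1$ is concentrated in even degrees. Duals of finite even modules are
even, and so are tensor products of even modules. For each $Q_i$, the module
$H_*\ell$ is the Koszul complex of a regular sequence in $P$, so it is even. We
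need two more facts.

\begin{enumerate}
\item[(H3)] Give $\zeta_n$ and $\bar\tau_n$ weight $p^n$. For every $k$ there is a
finite spectrum $\ell_k$ and a map $\ell_k\to\ell$ which identifies $H_*\ell_k$
with the span of the monomials of weight at most $pk$. These are the Brown--Gitler
spectra of Goerss, Jones and Mahowald \cite{GJM}; see \cite[Section 4]{Cu} for the
weight filtration.\footnote{They are constructed $p$-adically. Since their
homology is finite they are completions of finite spectra, and the maps to $\ell$
can be approximated modulo $p$ by $p$-local maps.}

\item[(H4)] $BP$ is an $E_4$ ring spectrum \cite{BM}, so its modules have a smash
product. Let $\mathcal E$ be the exterior algebra on all the $Q_n$. For a bounded
below $BP$-module $G$, the vector space
\[
M(G)=\pi_*(H\F_p\sm_{BP}G)=\F_p\otimes_PH_*G
\]
is an $\mathcal E$-module. By the Milnor--Moore theorem \cite{MM}, $H_*G$ is
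$P$-free and is the $A_*$-comodule coinduced from $M(G)$. In particular
$\Ext_{A_*}(\F_p,H_*G)=\Ext_{\mathcal E}(\F_p,M(G))$.
\end{enumerate}
Since $Q_0$ and $Q_1$ preserve weight, $H_*\ell_k$ is a $\Lambda$-summand of
$H_*\ell$, and so it is even. The connectivity of $\ell_k\to\ell$ tends to
infinity with $k$.

\section{Null-bordisms over a point}\label{S:point}

In this section we observe that Siegel's surgeries can all be carried out with a
total loss of two in depth.

\begin{proposition}\label{P:point}
Let $L$ be a closed Witt space of positive dimension and depth at most $k$. If $L$
bounds a Witt space, then it bounds one of depth at most $k+2$.
\end{proposition}

\begin{proof}
If $\dim L$ is odd, the cone on $L$ is a Witt space and we are done.

If $\dim L=2$, then $L$ is a surface with finitely many points identified. The
mapping cylinder of the normalization, with a collar added, is a Witt bordism of
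depth at most $2$ from $L$ to a surface. The surface bounds a handlebody.

Suppose $\dim L=2j\geq 4$. By attaching $1$-handles at manifold points we may
assume that the regular part is connected. The intersection form is skew or has
trivial Witt class. So we can apply (S3) repeatedly until we reach a space $L''$
with $I^{\bar m}H_j(L'';\Q)=0$.

Each surgery creates one cone point, which we regard as a stratum. An allowable
$j$-cycle misses all point strata, so we may choose each neighborhood $U$ disjoint
from the earlier cone points. By induction, every space in the sequence has depth
at most $k$ away from these points, and every $U$ and $\bd U$ has depth at most
$k$. Thus all the spaces $L'$ and $U\cup c(\bd U)$ have depth at most $k+1$, and
all the traces have depth at most $k+2$. Finally, $cL''$ is a Witt space of depth
at most $k+2$.
\end{proof}

\begin{corollary}\label{C:point}
The map $F^k_*(\mathrm{pt})\to F^{k+2}_*(\mathrm{pt})$ is zero.
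\end{corollary}

\begin{proof}
A Witt space of dimension at most $1$ is a manifold, so it represents zero. In
higher dimensions, Proposition \ref{P:point} shows that a class in the image has
zero boundary in \eqref{E:les}. It therefore comes from $W_*(\mathrm{pt})$. But
$W^{k+2}_*(\mathrm{pt})\to W_*(\mathrm{pt})$ is onto by (S1).
\end{proof}

\section{The length of the Witt bordism spectrum}\label{S:length}

A natural transformation which vanishes on a point need not vanish on other
spaces. In Section \ref{S:def} we define an invariant which counts how many such
transformations have to be composed. We estimate it for Eilenberg--Mac\,Lane
spectra in Section \ref{S:EM} and for $\ell$ and $W$ in Section \ref{S:ell}. A
prime $p$ is fixed throughout.

\subsection{Ghost maps}\label{S:def}

An \emph{$R$-theory} is a homology theory $h$ on finite spectra with a natural,
stable, associative and unital pairing
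\[
R_*(Y)\otimes h_*(Y')\to h_*(Y\sm Y').
\]
The theories in \eqref{E:les} are $R$-theories under product with PL manifolds. A
\emph{ghost} is a natural transformation of $R$-theories which commutes with the
pairings and vanishes on $h_*(S^0)$.

\begin{definition}
A spectrum $Z$ has \emph{length at most $m$}, written $\len Z\leq m$, if every
composite
\[
Z_*(-)\to h_0\to h_1\to\dots\to h_m
\]
is zero, where the first map is any stable natural transformation and the other
$m$ maps are ghosts.
\end{definition}

Homology theories on finite spectra and their transformations are represented by
spectra and maps \cite{Ad2}, but the maps are unique only up to phantoms. To avoid
this ambiguity we set
\[
\hat h_*(Y)=\Hom(\Hom(h_*(Y),\Q/\Z),\Q/\Z).
\]
This is again an $R$-theory, it contains $h$, and a ghost $h\to h'$ induces a
ghost $\hat h\to\hat h'$. It is represented by a Brown--Comenetz dual, which we
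also denote $\hat h$. Such a spectrum receives no nonzero phantom maps, so
homotopy classes of maps $Z\to\hat h$ are the same as natural transformations
$Z_*\to\hat h_*$. The pairing makes $\hat h$ a homotopy $R$-module, and ghosts
become module maps. It is enough to test length on the theories $\hat h$.

\begin{lemma}\label{L:formal}
\begin{enumerate}
\item $\len S^0\leq1$, and a bound on length is preserved by suspensions and
arbitrary wedges.
\item If $Z'\to Z\to Z''$ is a cofiber sequence, then
$\len Z\leq\len Z'+\len Z''$.
\item If a map $Z'\to R\sm Z$ extends to an equivalence of $R$-modules
$R\sm Z'\to R\sm Z$, then $\len Z\leq\len Z'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 is clear. For part 2, a map $Z\to\hat h_0$ followed by $\len Z'$ ghosts is
null on $Z'$. It therefore factors through $Z''$, and $\len Z''$ further ghosts
kill it. For part 3, extend $Z\to \hat h_0$ to a module map $R\sm Z\to\hat h_0$.
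After $\len Z'$ ghosts this is null on $Z'$. Being a module map, it is then null
on $R\sm Z'\simeq R\sm Z$.
\end{proof}

Let $p$ be odd, and let $Z$ be bounded below with all cells of the same parity.
Then $MSO\sm Z$ is a free $MSO$-module, so $R\sm Z$ is a free $R$-module and
$\len Z\leq1$. This applies to $BP$, and to the subquotient of $V$ formed by the
two middle cells. Hence $\len V\leq3$. For $p=2$ we have $\len V\leq 2$.

\subsection{Eilenberg--Mac\,Lane spectra}\label{S:EM}

\begin{lemma}\label{L:free}
Let $Z$ be bounded below and of finite type, with $H_*Z$ free over $\Lambda$. Then
$R\sm Z\simeq R\sm\bigvee\Sigma^{d_\alpha}V$ as $R$-modules. In particular
$\len Z\leq\len V$.
\end{lemma}

\begin{proof}
Since $H^*V$ is $\Lambda$-free of rank one, we have
$(A\otimes_\Lambda\F_p)\otimes H^*V\cong A$. By (H1), the bottom class of
$H^*(R\sm V)$ generates a free $A$-submodule. By (H2), the corresponding map
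$R\sm V\to H\F_p$ has a section.

It follows that every $z\in H_*Z$ lifts to $\pi_*(R\sm V\sm Z)$. By the
self-duality of $V$, such a lift is a map $\Sigma^dV\to R\sm Z$ for which
\[
H_*(\Sigma^dV)\to H_*R\otimes H_*Z\xrightarrow{u\otimes1}H_*Z
\]
takes the top class to $z$. This composite is $\Lambda$-linear, because $\Lambda$
acts trivially on $u$.

Let $z$ run through a $\Lambda$-basis of $H_*Z$. We get an $R$-module map
$R\sm\bigvee\Sigma^{d_\alpha}V\to R\sm Z$. In homology it is a map of free
$H_*R$-modules which is an isomorphism on indecomposables, so it is an isomorphism.
Both spectra are bounded below and of finite type, so the map is an equivalence.
\end{proof}

\begin{corollary}\label{C:EM}
Every $\F_p$-spectrum has length at most $3$. For every spectrum $Z$, the spectrum
$R\sm V\sm Z$ is an $\F_p$-spectrum.
\end{corollary}

\begin{proof}
Apply Lemma \ref{L:free} to $H\F_p$. This gives the first statement, and it shows
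that $R\sm V$ is a retract of $R\sm H\F_p$, which gives the second.
\end{proof}

\begin{corollary}\label{C:two}
Let $p=2$. Then $\len H\Z\leq3$ and $\len H\Z/2^r\leq4$, and every generalized
Eilenberg--Mac\,Lane spectrum has length at most $6$.
\end{corollary}

\begin{proof}
The cofiber of $S^0\to H\Z$ has $\Lambda$-free homology. So does its smash product
with the mod $2^r$ Moore spectrum. Lemmas \ref{L:formal} and \ref{L:free} now give
the first two bounds. A generalized Eilenberg--Mac\,Lane spectrum is the cofiber
of a map between wedges of suspensions of $H\Z$.
\end{proof}

\subsection{Connective $K$-theory}\label{S:ell}

The main result of this section is

\begin{theorem}\label{T:ell}
For every odd prime, $\len\ell\leq5$.
\end{theorem}

It rests on the following fact, whose proof is deferred to Section \ref{S:tech}.

\begin{proposition}\label{P:parity}
Let $p$ be odd, and let $Z$ be bounded below and of finite type with $H_*Z$ even.
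If $z\in\pi_0Z$ has finite order, then its image in $\pi_0(R\sm Z)$ lifts along
the map
\[
R\sm Z\sm\Sigma^{-2p}V\to R\sm Z
\]
given by projection to the top cell of $V$.
\end{proposition}

To apply it we need a two-stage approximation to $\ell$. Let $C$ be the cofiber of
\[
(v_2,v_3,\dots):\bigvee_{n\geq2}\Sigma^{2p^n-2}BP\to BP.
\]
Then $\len C\leq2$. The map $BP\to\ell$ extends over $C$. Let $e:\ell\to E$ be the
map to the cofiber of such an extension.

\begin{lemma}\label{L:E}
$H_*E$ is even, and $e$ is rationally null.
\end{lemma}

\begin{proof}
The second statement holds because $\pi_*BP\to\pi_*\ell$ is onto.

The module $M(C)$ has a basis $1,e_2,e_3,\dots$ with $|e_n|=2p^n-1$. Since $v_n$
is a polynomial generator, it is detected by $Q_n$, so $Q_ne_n$ is a nonzero
multiple of $1$. By (H4), $H_*C$ is isomorphic, as a $P$-module and a comodule, to
\[
P\{1,\bar\tau_2,\bar\tau_3,\dots\}\subset H_*\ell.
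\]
Its only primitives are the multiples of $1$. Hence $H_*C\to H_*\ell$ is
injective.

The even-degree part of $H_*C$ is $P$. So the even-degree part of its
$Q_0$-homology is $P/(\zeta_2,\zeta_3,\dots)$, and that of its $Q_1$-homology is
$P/(\zeta_1^p,\zeta_2^p,\dots)$. These map isomorphically onto the $Q_0$- and
$Q_1$-homology of $H_*\ell$. The long exact sequence now identifies the
$Q_i$-homology of $H_*E$ with the odd-degree part of that of $H_*C$, shifted by the
odd number $|Q_i|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ell}]
Consider a map $\ell\to\hat h_0$ followed by five ghosts. Since $\len C\leq 2$,
the composite $\ell\to\hat h_2$ factors through $e$. As $\hat h_2$ is an
$R$-module, it therefore factors as
\[
\ell\xrightarrow{e}E\to R\sm E\to\hat h_2.
\]

The restriction of $e$ to $\ell_k$ is an element of $\pi_0(E\sm D\ell_k)$. By Lemma
\ref{L:E} and (H3), this element has finite order and $H_*(E\sm D\ell_k)$ is even.
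Proposition \ref{P:parity} shows that $\ell_k\to R\sm E$ factors through
$R\sm E\sm\Sigma^{-2p}V$. By Corollary \ref{C:EM} this is an $\F_p$-spectrum, and
it has length at most $3$. Hence $\ell_k\to\hat h_5$ is null.

Every map from a finite spectrum to $\ell$ factors through some $\ell_k$. So the
natural transformation $\ell_*\to\hat h_5$ is zero.
\end{proof}

\begin{corollary}\label{C:W}
At every prime, $\len W\leq5$. Each of $R\sm W$, $H\Z$ and $R\sm H\Z$ has length
at most $15$.
\end{corollary}

\begin{proof}
For $p=2$ this follows from Corollary \ref{C:two}, since the homotopy groups of
$W$ are sums of cyclic groups.

For $p$ odd, $W$ is a wedge of suspensions of $\ell$ by (S2), which gives the
first bound. The other three spectra are $\ell$-modules. The ring $\Z_{(p)}[v_1]$
has global dimension $2$, so every $\ell$-module is built by two cofiber sequences
from three wedges of suspensions of $\ell$. Now apply Lemma \ref{L:formal}.
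\end{proof}

\section{Resolution to bounded depth}\label{S:proofs}

\subsection{Representing bordism classes}

\begin{proof}[Proof of Theorem \ref{T:rep}]
We may assume that $Y$ is a finite complex. Consider the composite
\[
W_*\to F^0_*\to F^2_*\to F^4_*\to F^6_*\to F^8_*\to F^{10}_*.
\]
The last five maps are ghosts by Corollary \ref{C:point}. By Corollary \ref{C:W}
the composite vanishes after localization at each prime, so it vanishes. By
\eqref{E:les}, $W^{10}_*(Y)\to W_*(Y)$ is onto.
\end{proof}

\subsection{Replacing a null-bordism}

For Theorem \ref{T:res} we also have to control the kernel.

\begin{proposition}\label{P:kernel}
Let $N$ be a closed oriented PL manifold mapping to a finite complex $Y$. If $N$
bounds a Witt space over $Y$, then it bounds one of depth at most $40$.
\end{proposition}

\begin{proof}
It suffices to show that the class of $N$ in $W^{40}_*(Y)$ vanishes at each prime,
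so we localize at $p$.

For $k\geq10$ let $K^k$ be the kernel of $W^k_*\to W_*$. This transformation is
onto by Theorem \ref{T:rep}, so $K^k$ is a homology theory, and it is an
$R$-theory. We have $K^k_0(\mathrm{pt})=0$, and Proposition \ref{P:point} shows
that $K^k\to K^{k+2}$ is a ghost.

Write $K=K^{10}$, and represent $W^{10}_*\to W_*$ by a map of spectra. Its fiber
represents $K$, and the connecting map $\Sigma^{-1}W\to K$ is phantom. The
composite of the connecting map with $K\to\hat K$ is therefore null. So
$K\to\hat K$ extends to a map $r:W^{10}\to\hat K$.

The map $r$ need not be $R$-linear, and we measure its failure by
\[
\psi:R\sm W^{10}\to\hat K,\qquad \psi(a\otimes w)=r(a\cdot w)-a\cdot r(w).
\]
Since $K\to\hat K$ is $R$-linear, $\psi$ is null on $R\sm K$. Hence it factors
through $R\sm W$.

Let $1\in W^{10}_0(\mathrm{pt})$ be the class of a point. Then $r(1)=0$, because
$\hat K_0(\mathrm{pt})=0$. So for $a\in R_*(Y)$ we have
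$r(a\cdot1)=\psi(a\otimes 1)$. In other words, the composite
\[
R\to W^{10}\xrightarrow{r}\hat K
\]
factors through $R\sm W$. By Corollary \ref{C:W}, it is killed by the fifteen
ghosts $\hat K^{10}\to\hat K^{12}\to\dots\to\hat K^{40}$.

The class of $N$ in $W^{10}_*(Y)$ lies in $K_*(Y)$, where $r$ is the inclusion
into $\hat K_*(Y)$. Therefore it vanishes in $\hat K^{40}_*(Y)$, and hence in
$K^{40}_*(Y)\subset W^{40}_*(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:res}]
The boundary $\bd T$ is a closed PL manifold, and over $T$ it bounds the Witt
space $T$. By Proposition \ref{P:kernel} there is a Witt space $T'$ of depth at
most $40$ with $\bd T'=\bd T$, and a map $T'\to T$ extending the inclusion of the
boundary.

The closed Witt space $T'\cup-T$ defines a class in $W_*(T)$. By Theorem
\ref{T:rep}, we can make this class zero by adding to $T'$ a closed Witt space of
depth at most $10$. We may take the map $T'\to T$ to be PL.

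Put $X'=(X-\operatorname{int}T)\cup T'$, with the evident map $f$ to $X$. Property
1 is clear. The difference $[X',f]-[X,\mathrm{id}]$ is the image of $[T'\cup-T]$
in $W_*(X)$, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:all}]
Repeat the three proofs above with all pseudomanifolds in place of Witt spaces.
The theory $W$ becomes $H\Z$. A closed pseudomanifold of positive dimension bounds
its cone, so each ghost now raises the depth by only one. By Corollary \ref{C:W},
fifteen ghosts suffice for surjectivity, and fifteen more suffice for the kernel.
\end{proof}

\subsection{Whitney stratifications}

In this section $p=3$. For a finite set $I\subset\{2,3,\dots\}$ let
$Q_I=\prod_{i\in I}Q_i$. We let $Q_I$ act on $H_*(Y)=\pi_*(H\F_3\sm Y_+)$ through
$H\F_3$. This action is natural in $Y$, and it corresponds under Alexander duality
to the usual action on cohomology.

\begin{lemma}\label{L:smooth}
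For every $k$ there is a set $I$ such that $Q_I[X']=0$ for every compact oriented
Whitney stratified pseudomanifold $X'\subset\R^N$ of depth at most $k$.
\end{lemma}

\begin{proof}
Let $X_j$ be the union of the strata which lie at the bottom of a chain of length
at least $j$. Each $X_j$ is closed, $X_0=X'$, and $X_{k+1}=\emptyset$. Let
$u_0\in H^c(\R^N,\R^N-X_0)$ be dual to $[X']$, where $c$ is the codimension of
$X'$.

We construct classes $u_j\in H^{c+d_j}(\R^N,\R^N-X_j)$ inductively, with $d_0=0$
and with $d_j$ depending only on $j$. The set $X_j-X_{j+1}$ is a disjoint union of
smooth submanifolds $S$ which are closed in $\R^N-X_{j+1}$. Near each $S$, after
passing to the double cover which orients the normal bundle, $u_j$ is the product
of the Thom class with a class of degree at most $d_j$ on the base.

Choose a set $I_j$ of $d_j+1$ indices which have not been used before. The $Q_i$
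are derivations, and they annihilate the Thom class of an oriented vector bundle.
The operation $Q_{I_j}$ has excess $d_j+1$ \cite{Kr}, so it annihilates the class
on the base. A double cover induces an injection in mod $3$ cohomology. Hence
$Q_{I_j}u_j$ vanishes in $H^*(\R^N-X_{j+1},\R^N-X_j)$, and so it lifts to a class
$u_{j+1}$.

Since $u_{k+1}=0$, we may take $I=I_0\cup\dots\cup I_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:smooth}]
At the prime $3$ we have $W\simeq\ell$. The fundamental class $W\to H\F_3$
generates $H^*\ell=A\otimes_\Lambda\F_3$, in which $Q_I$ is nonzero. So there is a
Witt space $X$ with $Q_I[X]\neq0$. Now apply Lemma \ref{L:smooth} and naturality.
\end{proof}

\section{Technical facts about $BP$-modules}\label{S:tech}

It remains to prove Proposition \ref{P:parity}. Throughout this section $p$ is
odd, and $BP$-modules are bounded below and of finite type. We write $G/p$,
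$G/v_1$ and $G/(p,v_1)$ for the smash products over $BP$ of a module $G$ with
$BP/p$, $BP/v_1$ and $J=BP/p\sm_{BP}BP/v_1$. The Adams map induces multiplication
by $v_1$ on $BP/p$. So $J\simeq BP\sm V$ and $G/(p,v_1)\simeq G\sm V$.

We cannot argue by parity in $R\sm Z$ directly, since we have no control over the
Margolis homology of $R$. The first step is to insert between $Z$ and $R\sm Z$ a
module which has both of the properties that we need.

\subsection{An intermediate module}

\begin{lemma}\label{L:G}
Let $Z$ be as in Proposition \ref{P:parity}. The map $Z\to R\sm Z$ factors through
a $BP$-module $G$ such that $M(G)$ is even and $G\sm V$ is an $\F_p$-spectrum.
\end{lemma}

\begin{proof}
There is a unit-preserving map $BP\to MSO\to R$. So it suffices to factor the
module map $BP\sm Z\to BP\sm R\sm Z$ through such a $G$. Denote the target by
$G^\infty$. By Corollary \ref{C:EM}, the mod $p$ Hurewicz map of $G^\infty\sm DV$
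is injective.

We construct modules $G_d$ over $G^\infty$ such that the Hurewicz map of
$G_d\sm DV$ is injective in degrees less than $d$. For $d$ sufficiently negative
take $G_d=BP\sm Z$.

Given $G_d$, choose finitely many generators of the kernel of the Hurewicz map in
degree $d$. They are maps $\Sigma^dV\to G_d$ which vanish in homology. They extend
to module maps $\Sigma^dJ\to G_d$, which also vanish in homology, and they become
null in $G^\infty$. Let $G_{d+1}$ be the cofiber of their sum, and extend the map
to $G^\infty$ over it.

We check the inductive condition. The map $J\to H\F_p$ is an isomorphism on
homotopy below degree $2p^2-2$, and the cells of $DV$ have dimension at least
$-2p$. Since $2p^2-2-2p>0$, the Hurewicz map of $J\sm DV$ is injective in negative
degrees.

Let $g\in\pi_j(G_{d+1}\sm DV)$ have zero Hurewicz image, with $j\leq d$. By the
previous paragraph, its image in each copy of $\Sigma^{d+1}J\sm DV$ is zero. So $g$
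comes from some $g'\in\pi_j(G_d\sm DV)$. The map $H_*G_d\to H_*G_{d+1}$ is
injective, so $g'$ has zero Hurewicz image. If $j<d$ then $g'=0$, and if $j=d$ then
$g'$ has been killed. Thus $g=0$.

Let $G$ be the colimit of the $G_d$. It is bounded below and of finite type. The
mod $p$ Hurewicz map of $G\sm DV$ is injective, so $G\sm DV$ and $G\sm V$ are
$\F_p$-spectra.

Finally, $M(BP\sm Z)=H_*Z$ is even. By (H4), $M(G_{d+1})$ contains $M(G_d)$, and
the quotient is a sum of shifts of $M(J)=H_*V$. This quotient is acyclic for $Q_0$
and $Q_1$. Hence $M(G)$ is even.
\end{proof}

\subsection{The two Bocksteins}

Let $G$ be as in Lemma \ref{L:G}, and put $M=M(G)$ and $B=\pi_*(G/(p,v_1))$. The
cofiber sequences
\[
G/v_1\xrightarrow{p}G/v_1\to G/(p,v_1),\qquad
\Sigma^{2p-2}G/p\xrightarrow{v_1}G/p\to G/(p,v_1)
\]
give differentials $\beta_0$ and $\beta_1$ on $B$, both of odd degree.

\begin{lemma}\label{L:bock}
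For $i=0,1$, the homology of $(B,\beta_i)$ is concentrated in even degrees.
\end{lemma}

\begin{proof}
We first identify $B$. Since $G\sm V$ is an $\F_p$-spectrum, (H4) shows that
$\Ext^s_{\mathcal E}(\F_p,M\otimes H_*V)$ is $B$ for $s=0$ and is zero for $s>0$.

Let $\mathcal E'\subset \mathcal E$ be generated by $Q_2,Q_3,\dots$. The module
$H_*V$ is coinduced from the trivial $\mathcal E'$-module, so these groups are
also $\Ext^s_{\mathcal E'}(\F_p,M)$. They are computed by the complex
\begin{equation}\label{E:koszul}
M\otimes\F_p[w_2,w_3,\dots],\qquad d=\sum_{n\geq2}Q_n\otimes w_n.
\end{equation}
Thus \eqref{E:koszul} is exact in positive polynomial degrees, and
$B=\ker d\subset M$.

The operator $\beta_i$ is induced by a self-map of $J$. On $M(J)=H_*V$ this
self-map is a nonzero $\Lambda$-linear endomorphism lowering degree by $|Q_i|$, so
it is a nonzero multiple of $Q_i$. On invariant elements of $M\otimes H_*V$, the
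operators $1\otimes Q_i$ and $Q_i\otimes1$ agree up to sign. So on $B\subset M$ the
operator $\beta_i$ is $Q_i$, up to signs and a nonzero scalar.

Now let $b\in B$ have odd degree and satisfy $Q_ib=0$. Since $M$ is even,
$b=Q_im_0$ for some $m_0\in M$. The operators $d$ and $Q_i$ anticommute, so $dm_0$
is a $Q_i$-cycle. Its coefficients have odd degree, so $dm_0=Q_im_1$. Continuing,
we find elements $m_s$ of polynomial degree $s$, with coefficients of even degree,
such that
\[
dm_s=Q_im_{s+1}.
\]
At each step the degrees of the coefficients drop by at least $|Q_2|-|Q_1|$. As
$M$ is bounded below, $dm_s=0$ for some $s$.

If $s>0$, exactness of \eqref{E:koszul} gives $m_s=dn$. Replacing $m_{s-1}$ by
$m_{s-1}+Q_in$ leaves $Q_im_{s-1}$ unchanged and makes $dm_{s-1}=0$. Repeating
this, we arrive at $dm_0=0$. Then $m_0\in B$ and $b=Q_im_0$, as required.
\end{proof}

\begin{corollary}\label{C:bock}
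\begin{enumerate}
\item $v_1$ annihilates $\pi_{\mathrm{odd}}(G/p)$.
\item $p$ annihilates $\pi_{\mathrm{odd}}(G/v_1)$ and the torsion subgroup of
$\pi_*(G/v_1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The graded $\F_p[v_1]$-module $\pi_*(G/p)$ is bounded below and of finite type, so
it is a sum of cyclic modules. A free summand contributes to the homology of
$(B,\beta_1)$ one class, in the degree of its generator. A summand
$\F_p[v_1]/(v_1^r)$ with $r\geq2$ contributes two classes of opposite parity. So
part 1 follows from Lemma \ref{L:bock}. Part 2 is proved in the same way, using
$\beta_0$ and the cyclic decomposition of $\pi_*(G/v_1)$ over $\Z_{(p)}$.
\end{proof}

\subsection{Proof of Proposition \ref{P:parity}}

Write $\bd_0:\pi_*(G/p)\to\pi_{*-1}G$ and $\bd_1:B\to\pi_{*-2p+1}(G/p)$ for the
boundary maps. Corollary \ref{C:bock} has two consequences for an element
$y\in\pi_*G$ of even degree.

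\begin{enumerate}
\item[(a)] If $py=0$, then $v_1y=0$ and $y$ is in the image of $\bd_0\bd_1$.
Indeed, $y=\bd_0w$ with $w$ of odd degree, and $v_1w=0$.
\item[(b)] If $v_1y=0$, then $py=0$. Indeed, $y$ is the boundary of an element of
$\pi_{\mathrm{odd}}(G/v_1)$.
\end{enumerate}

We claim that every torsion element $x\in\pi_*G$ of even degree satisfies $px=0$.
Since $G$ is bounded below, we may use induction on the degree.

The image of $x$ in $\pi_*(G/v_1)$ is torsion, so it is killed by $p$. Hence
$px=v_1y$ for some $y$ of lower even degree. If $p^rx=0$ with $r\geq 1$, then
$v_1p^{r-1}y=0$, and (b) gives $p^ry=0$. So $y$ is torsion, and $py=0$ by the
inductive hypothesis. Now (a) gives $v_1y=0$, that is, $px=0$. This proves the
claim.

Apply the claim to the image of $z$ in $\pi_0G$. By (a), this element lies in the
image of $\bd_0\bd_1$, which is the map induced by the projection
$G\sm\Sigma^{-2p}V\to G$ to the top cell. Composing with the map $G\to R\sm Z$ of
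Lemma \ref{L:G} gives the required lift. \qed

\begin{thebibliography}{99}

\bibitem{Ad2} J. F. Adams, \emph{A variant of E. H. Brown's representability
theorem}, Topology \textbf{10} (1971), 185--198.

\bibitem{Ad} J. F. Adams, \emph{Stable homotopy and generalised homology},
University of Chicago Press, 1974.

\bibitem{Ak} E. Akin, \emph{Manifold phenomena in the theory of polyhedra}, Trans.
Amer. Math. Soc. \textbf{143} (1969), 413--473.

\bibitem{ALMP} P. Albin, \'E. Leichtnam, R. Mazzeo and P. Piazza, \emph{The
signature package on Witt spaces}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{45}
(2012), 241--310.

\bibitem{Ba} N. A. Baas, \emph{On bordism theory of manifolds with singularities},
Math. Scand. \textbf{33} (1973), 279--302.

\bibitem{BM} M. Basterra and M. A. Mandell, \emph{The multiplication on $BP$},
J. Topol. \textbf{6} (2013), 285--310.

\bibitem{Ch} J. D. Christensen, \emph{Ideals in triangulated categories: phantoms,
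ghosts and skeleta}, Adv. Math. \textbf{136} (1998), 284--339.

\bibitem{CS} P. E. Conner and L. Smith, \emph{On the complex bordism of finite
complexes}, Publ. Math. IH\'ES \textbf{37} (1969), 117--221.

\bibitem{Cu} D. Culver, \emph{The $BP\langle2\rangle$-cooperations at odd primes},
arXiv:1809.06898.

\bibitem{Fr1} G. Friedman, \emph{Intersection homology with field coefficients:
$K$-Witt spaces and $K$-Witt bordism}, Comm. Pure Appl. Math. \textbf{62} (2009),
1265--1292.

\bibitem{Fr2} G. Friedman, \emph{Stratified and unstratified bordism of
pseudomanifolds}, Topology Appl. \textbf{194} (2015), 51--92.

\bibitem{FM} G. Friedman and J. McClure, \emph{The symmetric signature of a Witt
space}, J. Topol. Anal. \textbf{5} (2013), 121--159.

\bibitem{GJM} P. G. Goerss, J. D. S. Jones and M. E. Mahowald, \emph{Some
generalized Brown--Gitler spectra}, Trans. Amer. Math. Soc. \textbf{294} (1986),
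113--132.

\bibitem{GS} M. Grant and A. Sz\H{u}cs, \emph{Homologies are infinitely complex},
arXiv:1309.1445.

\bibitem{JW} D. C. Johnson and W. S. Wilson, \emph{Projective dimension and
Brown--Peterson homology}, Topology \textbf{12} (1973), 327--353.

\bibitem{Kr} D. Kraines, \emph{On excess in the Milnor basis}, Bull. London Math.
Soc. \textbf{3} (1971), 363--365.

\bibitem{Ma} H. R. Margolis, \emph{Eilenberg--Mac\,Lane spectra}, Proc. Amer.
Math. Soc. \textbf{43} (1974), 409--415.

\bibitem{MM} J. W. Milnor and J. C. Moore, \emph{On the structure of Hopf
algebras}, Ann. of Math. \textbf{81} (1965), 211--264.

\bibitem{Ru} Yu. B. Rudyak, \emph{Realization of homology classes of PL-manifolds
with singularities}, Math. Notes \textbf{41} (1987), 417--422.

\bibitem{Si} P. H. Siegel, \emph{Witt spaces: a geometric cycle theory for
$KO$-homology at odd primes}, Amer. J. Math. \textbf{105} (1983), 1067--1105.

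\bibitem{Su} D. Sullivan, \emph{Singularities in spaces}, Proceedings of Liverpool
Singularities Symposium II, Lecture Notes in Math. \textbf{209}, Springer, 1971,
196--206.

\bibitem{TW} L. Taylor and B. Williams, \emph{Surgery spaces: formulae and
structure}, Algebraic topology, Waterloo 1978, Lecture Notes in Math.
\textbf{741}, Springer, 1979, 170--195.

\bibitem{Th} R. Thom, \emph{Quelques propri\'et\'es globales des vari\'et\'es
diff\'erentiables}, Comment. Math. Helv. \textbf{28} (1954), 17--86.

\bibitem{Ts} A. Tsuchiya, \emph{Characteristic classes for PL micro bundles},
Nagoya Math. J. \textbf{43} (1971), 169--198.

\bibitem{Wa} C. T. C. Wall, \emph{Determination of the cobordism ring}, Ann. of
Math. \textbf{72} (1960), 292--311.

\end{thebibliography}

\end{document}
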